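\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GR}{\Gamma_{\rr}}
\newcommand{\GC}{\Gamma_{\cc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{On the local integrals for the norms of Miyawaki lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito recast Ikeda's conjecture on the norms of Miyawaki lifts as an identity
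of refined GGP type, by evaluating an integral of matrix coefficients at each
place of $\qq$. At the finite places the evaluation used twisted doubling
integrals and double descent. We give a short elementary proof of Ito's
theorem which needs neither.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k,r\geq1$ and $n\geq0$ for which $w=k+n+r$ is even. Take a
normalized Hecke eigenform $\mathbf f\in S_{2k}(\mathrm{SL}_2(\zz))$, its
Ikeda lift $\mathbf F\in S_w(\Sp_{4n+4r}(\zz))$ \cite{Ik1}, and a Hecke
eigenform $\mathbf g\in S_w(\Sp_{2r}(\zz))$. Restricting $\mathbf F$ to
$\hh_{2n+r}\times\hh_r$ and pairing it with $\mathbf g$ produces a cusp form
of degree $2n+r$, the Miyawaki lift. Ikeda \cite{Ik2} conjectured an
expression for its Petersson norm in terms of L-values; see \cite{At,IKK} for
work on this conjecture and on the nonvanishing of the lift.

Ito \cite{Ito} related the conjecture to the following local integrals. Write
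$\sigma$, $\Sigma$, $\pi$ for the cuspidal representations attached to
$\mathbf f$, $\mathbf F$, $\mathbf g$, and
$\varphi=\otimes_v\varphi_v\in\Sigma$, $\psi=\otimes_v\psi_v\in\pi$ for the
vectors defined by $\mathbf F$, $\mathbf g$. At a place $v$ of $\qq$, set
\[
\Phi_v(g)=\frac{(\Sigma_v(g)\varphi_v,\varphi_v)}{(\varphi_v,\varphi_v)},\qquad
\Psi_v(g)=\frac{(\pi_v(g)\psi_v,\psi_v)}{(\psi_v,\psi_v)},\qquad
I(\Phi_v,\Psi_v)=\int_{\Sp_{2r}(\qq_v)}\Phi_v(g_v)\overline{\Psi_v(g_v)}\,dg_v.
\]
The Haar measure $dg_\infty$ gives $\Sp_{2r}(\zz)\backslash\Sp_{2r}(\rr)$ the
volume $\prod_{j=1}^r\zeta(2j)$, and $dg_p$ gives $\Sp_{2r}(\zz_p)$ the volume
$\prod_{j=1}^r\zeta_p(2j)^{-1}$. The main theorem of \cite{Ito}, restated
below as Theorem \ref{thm:main}, evaluates $I(\Phi_v,\Psi_v)$. When all $\pi_p$
are tempered, it makes Ikeda's conjecture equivalent to a formula of the type
proposed by Ichino and Ikeda \cite{II}.

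Our purpose is to simplify the proof of this theorem. The difficulty lies at
the finite places. There the proof in \cite{Ito} combines the double descent of
Ginzburg and Soudry \cite{GS}, a long inductive computation of unipotent
integrals, and the unramified twisted doubling integral of Cai, Friedberg,
Ginzburg and Kaplan \cite{CFGK}. We replace all three by two observations on
the function
\[
H(x)=\text{the largest absolute value of a minor of }x,\qquad x\in\Sp_{2r}(\qq_p).
\]
\begin{itemize}
\item On $\Sp_{2r}(\qq_p)$, the function $\Phi_p$ is a constant times the
convolution of two powers of $H$. The constant is the proportion of Lagrangian
subspaces over $\ff_p$ that meet a fixed subspace trivially
(Proposition \ref{prop:conv}).
\item The Satake transform of $H^{-s}$ is a product of geometric series, up to
a factor depending only on $s$. The first observation, applied in every rank,
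determines this factor (Proposition \ref{prop:zeta}).
\end{itemize}
Thus no integral over a unipotent group has to be evaluated, and convergence
follows from the computation itself.

Several ingredients have a history. The open orbit behind the first observation
is the one in the pullback formula of Garrett \cite{Ga} and the doubling method
of Piatetski-Shapiro and Rallis \cite{GPSR}. The restriction of $\Sigma_p$ to a
product of symplectic groups was studied by Ikeda \cite{Ik2} and Atobe
\cite{At}. The formula in Proposition \ref{prop:zeta} is the classical
unramified doubling integral \cite{Bo,GPSR}, and the idea of studying a function
like $H$ along a parabolic subgroup occurs in the work of Murase and Sugano
\cite{MS}. We prove that formula rather than quote it. Our contribution is the
reduction of Ito's integral to it, and the use of a single point count to
obtain all the constants. At the real place we keep Ito's route, and include
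short proofs of the two formulas which \cite{Ito} quotes from \cite{KL,PSS}.

In \S\ref{sec:def} we recall the local factors and put them in the form in
which they will arise. The theorem is stated in \S\ref{sec:main} and proved in
\S\ref{sec:proof}.

\section*{Notations}

The group $\Sp_{2d}$ acts on row vectors and preserves the standard symplectic
form, with symplectic basis $e_1,\dots,e_d,f_1,\dots,f_d$. We embed
$\Sp_{2d-2r}\times\Sp_{2r}$ in $\Sp_{2d}$ so that the second factor acts on the
$e_j,f_j$ with $j>d-r$ and the first on the others. The Siegel upper half space
is $\hh_d$, and $\ii=\sqrt{-1}$. We put
\[
\zeta_p(s)=(1-p^{-s})^{-1},\qquad
\zeta_\infty(s)=\GR(s)=\pi^{-s/2}\Gamma(s/2),\qquad
\GC(s)=2(2\pi)^{-s}\Gamma(s),
\]
and $\Delta_{d,v}=\prod_{j=1}^d\zeta_v(2j)$. Parabolic induction is normalized.

\section{Deformation of the local factors}\label{sec:def}

We begin with the real place. Following \cite{Ito}, put
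$L'_\infty(s,f)=\GC(s)$ and
\begin{align*}
L'_\infty(s,f,\mathrm{Ad})&=\GR(s+1)\GC(s+2k-1),\\
L'_\infty(s,\mathrm{st}(g)\boxtimes f)&=\GC(s)\prod_{j=1}^r\GC(s+n-k+j)\GC(s+n+k+j-1),\\
\cL'_\infty&=\frac{\Delta_{2n+2r,\infty}}{\Delta_{r,\infty}\Delta_{2n+r,\infty}}\,
\frac{L'_\infty(k+n,\mathrm{st}(g)\boxtimes f)}
{L'_\infty(k+n+r,f)\prod_{j=1}^rL'_\infty(2n+2j-1,f,\mathrm{Ad})\GR(2n+2j)}.
\end{align*}
Abbreviate $\gamma_j=\GR(2k+2n+j)$, and recall that
$\GC(s)=\GR(s)\GR(s+1)=2^{1-s}\GR(2s)$. In the quotient
$\Delta_{r,\infty}\cL'_\infty/\prod_{j=1}^r\GR(2n+2j-1)\GR(2n+2j+1)$, the factors
free of $k$ give
\[
\prod_{j=1}^r\frac{\GR(4n+2r+2j)\GC(2n+j)}{\GC(2n+2j-1)\GC(2n+2j)}
=\prod_{j=1}^r\frac{\GR(4n+2r+2j)}{\GC(2n+r+j)}=2^{2rn+r^2+r(r-1)/2},
\]
and the remaining factors give
\[
\frac{\GC(k+n)}{\GC(k+n+r)}\prod_{j=1}^r\frac{\GC(2k+2n+j-1)}{\GC(2k+2n+2j-2)}
=\frac{2^r\gamma_0}{\gamma_{2r}}\prod_{j=1}^r\frac{\gamma_{j-1}\gamma_j}{\gamma_{2j-2}\gamma_{2j-1}}
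=2^r\prod_{j=1}^r\frac{\gamma_{j-1}}{\gamma_{r+j}}.
\]
Hence
\begin{equation}\label{eq:Linf}
\frac{2^{-(r^2-r+2rn)}\cL'_\infty}{\prod_{j=1}^r\GR(2n+2j-1)\GR(2n+2j+1)}
=\Delta_{r,\infty}^{-1}\,2^{r(r+3)/2}\prod_{j=1}^r\frac{\gamma_{j-1}}{\gamma_{r+j}}.
\end{equation}

At a prime $p$, the factor of \cite{Ito} is
\[
\cL_p=\frac{\Delta_{2n+2r,p}}{\Delta_{r,p}\Delta_{2n+r,p}}\,
\frac{L(n+1/2,\pi_p\times\sigma_p)}
{L(n+r+1/2,\sigma_p)\prod_{j=1}^rL(2n+2j-1,\sigma_p,\mathrm{Ad})\zeta_p(2n+2j)}.
\]
For $\alpha\in(\cc^\times)^r$ and an integer $N\geq2r$, define
\begin{gather*}
L(s,\alpha)=\zeta_p(s)\prod_{j=1}^r(1-\alpha_jp^{-s})^{-1}(1-\alpha_j^{-1}p^{-s})^{-1},\\
R(s,\alpha)=\frac{L(s-r,\alpha)}{\zeta_p(s)\prod_{j=1}^r\zeta_p(2s-2j)},\qquad
c_N=\frac{\prod_{j=1}^r\zeta_p(2N+2-2j)}{\prod_{j=1}^{2r}\zeta_p(N+1-j)}.
\end{gather*}
Now let $\alpha$ be the Satake parameter of $\pi_p$, and $\{p^t,p^{-t}\}$ that
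of $\sigma_p$. Deligne's theorem \cite{De} says that $\mathrm{Re}\,t=0$. By
definition,
\begin{gather*}
L(s,\pi_p\times\sigma_p)=L(s+t,\alpha)L(s-t,\alpha),\qquad
L(s,\sigma_p)=\zeta_p(s+t)\zeta_p(s-t),\\
L(s,\sigma_p,\mathrm{Ad})=\zeta_p(s+2t)\zeta_p(s)\zeta_p(s-2t).
\end{gather*}
Sorting the factors of $\cL_p$ by their dependence on $t$, we find
\begin{equation}\label{eq:Lp}
\cL_p=\Delta_{r,p}^{-1}\,c_{2n+2r}\,R(s_+,\alpha)R(s_-,\alpha),\qquad
s_\pm=n+r+\tfrac12\pm t.
\end{equation}

\section{Statement of the main theorem}\label{sec:main}

\begin{thm}[{\cite[Theorem 3.2]{Ito}}]\label{thm:main}
Suppose that $v=\infty$, or that $v=p$ is a prime at which $\pi_p$ is tempered.
Then $I(\Phi_v,\Psi_v)$ converges absolutely, and
\[
I(\Phi_v,\Psi_v)=
\begin{cases}
\dfrac{2^{-(r^2-r+2rn)}\cL'_\infty}{\prod_{j=1}^r\GR(2n+2j-1)\GR(2n+2j+1)}&v=\infty,\\[3mm]
\cL_p&v=p.
\end{cases}
\]
\end{thm}

\begin{rem}\label{rem:weak}
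Temperedness means that $|\alpha_j|=1$ for all $j$. The proof only uses the
weaker condition $p^{-n-1/2}<|\alpha_j|<p^{n+1/2}$.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Real case}

On real symmetric matrices we use the measure $dX=\prod_{a\leq b}dX_{ab}$.
Put $\rho=(r+1)/2$. We need two classical formulas of Siegel. The first is the
gamma integral \cite{Si1}: for $s>\rho-1$ and a complex symmetric matrix $M$ of
size $r$ with $\mathrm{Re}\,M>0$,
\begin{equation}\label{eq:gamma}
\int_{S>0}e^{-\tr SM}(\det S)^{s-\rho}dS=\Gamma_r(s)(\det M)^{-s},\qquad
\Gamma_r(s)=\pi^{r(r-1)/4}\prod_{j=0}^{r-1}\Gamma(s-j/2).
\end{equation}
The second says that a fundamental domain for $\Sp_{2r}(\zz)$ in $\hh_r$ has
volume $2\Delta_{r,\infty}\prod_{j=1}^r\zeta(2j)$ for the invariant measure
$(\det Y)^{-2\rho}dXdY$, where $Z=X+\ii Y$ \cite{Si2}. As $-1$ acts trivially
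on $\hh_r$, the preimage of this domain under $g\mapsto Z=g(\ii1_r)$ covers
$\Sp_{2r}(\zz)\backslash\Sp_{2r}(\rr)$ twice, up to a null set. So the image
of $dg_\infty$ on $\hh_r$ is
\begin{equation}\label{eq:meas}
\Delta_{r,\infty}^{-1}(\det Y)^{-2\rho}dXdY.
\end{equation}

\begin{lem}\label{lem:coef}
Let $(m,d)$ be $(\Phi_\infty,2n+2r)$ or $(\Psi_\infty,r)$. For
$g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2d}(\rr)$,
\[
m(g)=2^{dw}\det(A+D+\ii(C-B))^{-w}.
\]
\end{lem}

\begin{proof}
Put $J(g)=\det(\ii C+D)$ and $Z=g(\ii1_d)$, and let $K_\infty$ be the
stabilizer of $\ii1_d$. The vector defining $m$ comes from a holomorphic cusp
form of weight $w$. Hence $J(g)^wm(g)$ is a holomorphic function of $Z$, and
$m(\kappa g)=J(\kappa)^{-w}m(g)$ for $\kappa\in K_\infty$. The right-hand side
has the same two properties. Indeed, it equals
$2^{dw}J(g)^{-w}\det(1-\ii Z)^{-w}$, and left translation by
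$\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)\in K_\infty$
multiplies $A+D+\ii(C-B)$ by $a-\ii b$.

The quotient of the two sides is therefore a $K_\infty$-invariant holomorphic
function on $\hh_d$. In the coordinate $(Z-\ii)(Z+\ii)^{-1}$, the center of
$K_\infty$ acts through all scalars of modulus one. So the quotient is
constant, and its value at $g=1$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $v=\infty$]
By Lemma \ref{lem:coef}, $\Phi_\infty$ restricts to $\Psi_\infty$. Using
$|J(g)|^{-2}=\det Y$ and \eqref{eq:meas}, we get
\[
\Delta_{r,\infty}I(\Phi_\infty,\Psi_\infty)
=4^{rw}\int_{\hh_r}|\det(1+Y-\ii X)|^{-2w}(\det Y)^{w-2\rho}dXdY.
\]
Formula \eqref{eq:gamma} with $M=1+Y-\ii X$ and the Plancherel theorem give
\[
\int|\det(1+Y-\ii X)|^{-2w}dX
=\frac{2^r\pi^{r\rho}}{\Gamma_r(w)^2}\int_{S>0}e^{-2\tr S(1+Y)}(\det S)^{2w-2\rho}dS.
\]
The integrands are positive and $w>r$, so we may apply \eqref{eq:gamma} twice
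more. The integral over $Y$ yields $\Gamma_r(w-\rho)\det(2S)^{\rho-w}$, and then
$\int_{S>0}e^{-2\tr S}(\det S)^{w-\rho}dS=2^{-rw}\Gamma_r(w)$. Thus
\[
\Delta_{r,\infty}I(\Phi_\infty,\Psi_\infty)
=2^{r+r\rho}\pi^{r\rho}\frac{\Gamma_r(w-\rho)}{\Gamma_r(w)}
=2^{r(r+3)/2}\prod_{j=1}^r\frac{\gamma_{j-1}}{\gamma_{r+j}},
\]
and \eqref{eq:Linf} finishes the proof.
\end{proof}

\subsection{$p$-adic case}

Write $K_d=\Sp_{2d}(\zz_p)$, $G=\Sp_{2r}(\qq_p)$ and $K=K_r$. Compact groups
have total mass $1$, and $dg$ is the Haar measure on $G$ giving $K$ the volume
$1$. Thus $dg_p=\Delta_{r,p}^{-1}dg$.

Let $H(x)$ be the largest absolute value of a minor of $x\in G$. Minors of all
sizes are allowed, including the empty minor $1$. The function $H$ takes values
in $\{1,p,p^2,\dots\}$, has compact open level sets, and equals $1$ exactly on
$K$. It is bi-$K$-invariant by the Cauchy--Binet formula. The Cartan
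decomposition shows that $x^{-1}\in KxK$, so $H(x^{-1})=H(x)$ and
$\overline{\Psi_p(x)}=\Psi_p(x^{-1})=\Psi_p(x)$.

We first express $\Phi_p$ through $H$. Let $N\geq2r$ be any integer, $\cX$ the
space of Lagrangian subspaces of $\qq_p^{2N}$, and $\mu$ the $K_N$-invariant
probability measure on $\cX$. For $\ell\in\cX$, choose a generator
$\omega_\ell$ of $\bigwedge^N\ell$. With $\|\cdot\|$ the maximum norm in the
standard basis, put
\[
\nu(\ell,g)=\frac{\|\omega_\ell g\|}{\|\omega_\ell\|},\qquad
\Omega_{N,s}(g)=\int_{\cX}\nu(\ell,g)^{-s}d\mu(\ell)\qquad(g\in\Sp_{2N}(\qq_p)).
\]
The Siegel parabolic subgroup $P$ is the stabilizer of
$\ell_P=\langle f_1,\dots,f_N\rangle$, and $\nu(\ell_P,\cdot)^{-s}$ is the
spherical vector of $\mathrm{Ind}_P|\det|^{s-(N+1)/2}$. Its average over left
$K_N$-translates is $\Omega_{N,s}$, which is therefore the zonal spherical
function of this representation. Since the modulus character of $P$ is
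$|\det|^{N+1}$, the usual change of variables on $P\backslash\Sp_{2N}$ reads
\begin{equation}\label{eq:quasi}
\int_{\cX}\phi(\ell g)\,\nu(\ell,g)^{-N-1}d\mu(\ell)=\int_{\cX}\phi(\ell)\,d\mu(\ell).
\end{equation}
For $N=2n+2r$, Ikeda's theorem \cite{Ik1} states that $\Sigma_p$ has the Satake
parameter $(p^{-t+j-(N+1)/2})_{1\leq j\leq N}$, which is that of
$\mathrm{Ind}_P|\det|^t$. Consequently
\begin{equation}\label{eq:ikeda}
\Phi_p=\Omega_{2n+2r,\,s_+}.
\end{equation}

\begin{prop}\label{prop:conv}
For $N\geq2r$, $s\in\cc$ and $g\in G$,
\[
\Omega_{N,s}(g)=c_N\int_GH(xg)^{-s}H(x)^{s-N-1}dx,
\]
and the integral converges absolutely. In particular,
$\int_GH(x)^{-N-1}dx=c_N^{-1}$.
\end{prop}

\begin{proof}
Let $V'\oplus V$ be the decomposition of $\qq_p^{2N}$ corresponding to
$\Sp_{2N-2r}\times\Sp_{2r}$, and put $d=N-2r$. Denote by $\omega'$ the
projection of $\omega$ to $\bigwedge^NV'$, and consider
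\[
\cX^\circ=\{\ell\in\cX\mid\ell\cap V=0\}=\{\ell\in\cX\mid\omega_\ell'\neq0\}.
\]

\emph{The orbit.} Let $\ell\in\cX^\circ$. A vector of $V$ orthogonal to $\ell$
lies in $\ell\cap V=0$, so $\ell$ projects onto $V$. The kernel $E=\ell\cap V'$
is isotropic of dimension $d$. The projection to $V'$ maps $\ell$ injectively
into $E^\perp\subset V'$, hence onto it, because both have dimension $N$. Thus
$\ell$ is the graph of a map $E^\perp\to V$, which induces an isomorphism
$\theta:E^\perp/E\to V$ reversing the sign of the form. Conversely, every such
pair $(E,\theta)$ defines a point of $\cX^\circ$. For a given $E$, the group
$\Sp(V)$ permutes the maps $\theta$ simply transitively. All this holds over
any field.

By Witt's theorem and the Iwasawa decomposition, $K_{N-r}$ is transitive on the
subspaces $E$. So $K_{N-r}\times G$ is transitive on $\cX^\circ$. The complement
of $\cX^\circ$ is a proper Zariski closed subset of a smooth irreducible
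variety, and so has measure zero.

\emph{The measure.} Put $\eta(\ell)=\|\omega_\ell\|/\|\omega_\ell'\|$ for
$\ell\in\cX^\circ$. The group $K_{N-r}\times G$ preserves $\|\omega'\|$, whence
\begin{equation}\label{eq:cob}
\nu(\ell,g)=\eta(\ell g)/\eta(\ell)\qquad(g\in K_{N-r}\times G).
\end{equation}
Let $\ell_0\in\cX^\circ$ be spanned by $e_1,\dots,e_d$ and the vectors
$f_{d+j}+e_{d+r+j}$, $e_{d+j}+f_{d+r+j}$ for $1\leq j\leq r$. For $x\in G$,
after a reordering of the coordinates of $V'$, the subspace $\ell_0x$ is the
row space of
\[
\left(\begin{array}{ccc|c}1_d&0&0&0\\0&0&1_{2r}&x\end{array}\right),
\]
where the bar separates $V'$ from $V$. Up to sign, the nonzero maximal minors
of this matrix are the nonzero minors of $x$ of all sizes, and the only one
lying left of the bar is $1$. Therefore
\begin{equation}\label{eq:eta}
\eta(\ell_0\kappa x)=H(x)\qquad(\kappa\in K_{N-r},\ x\in G).
\end{equation}
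In particular, the stabilizer of $\ell_0$ lies in $K_{N-r}\times K$ and is
compact. By \eqref{eq:quasi} and \eqref{eq:cob}, the Radon measure
$\eta^{N+1}\mu$ on $\cX^\circ$ is invariant under $K_{N-r}\times G$. It is thus
a constant multiple of the image of the Haar measure:
\[
\int_{\cX}\phi\,d\mu=c\int_G\int_{K_{N-r}}\phi(\ell_0\kappa x)H(x)^{-N-1}d\kappa\,dx.
\]
Apply this to the bounded function $\phi=\nu(\cdot,g)^{-s}$. By \eqref{eq:cob}
and \eqref{eq:eta}, we obtain the asserted formula with $c$ in place of $c_N$.

\emph{The constant.} Taking for $\phi$ the characteristic function of
$\{\eta=1\}$ gives $c=\mu(\{\eta=1\})$. Choose $\omega_\ell$ to generate
$\bigwedge^N(\ell\cap\zz_p^{2N})$. Then $\eta(\ell)=1$ if and only if
$\omega_\ell'\not\equiv0\bmod p$, that is, if and only if the reduction of
$\ell$ lies in $\cX^\circ(\ff_p)$. Reduction carries $\mu$ to the uniform
measure on $\cX(\ff_p)$, on which $K_N$ is transitive. Hence
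$c=\#\cX^\circ(\ff_p)/\#\cX(\ff_p)$.

The space $\ff_p^{2a}$ has $\prod_{j=1}^b(p^{2a+2-2j}-1)/(p^j-1)$ isotropic
subspaces of dimension $b$, and
$\#\Sp_{2r}(\ff_p)=p^{r^2}\prod_{j=1}^r(p^{2j}-1)$. Counting the pairs
$(E,\theta)$, we conclude that
\[
c=\frac{p^{r^2}\prod_{j=1}^{N-r}(p^{2j}-1)}{\prod_{j=1}^{N-2r}(p^j-1)}
\prod_{j=1}^N\frac{p^j-1}{p^{2j}-1}
=\frac{p^{r^2}\prod_{j=1}^{2r}(p^{N+1-j}-1)}{\prod_{j=1}^r(p^{2N+2-2j}-1)}=c_N.
\]
The last assertion of the proposition is the case $g=1$.
\end{proof}

It remains to integrate a power of $H$ against a spherical function. For this
we use the following property of minors.

\begin{lem}\label{lem:minor}
Let $b$ be an upper triangular matrix of size $2r$ whose first and last
diagonal entries are $1$. For every integer $a\geq0$,
\[
H\bigl(b\diag(p^a,1,\dots,1,p^{-a})\bigr)=p^aH(b).
\]
\end{lem}

\begin{proof}
The diagonal matrix multiplies the absolute value of each minor by at most
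$p^a$, and by exactly $p^a$ if the minor uses the last column but not the
first. Every nonzero minor of $b$ is equal to a minor of this kind. Indeed, if
it uses the first column, then it uses the first row, and we delete both. If it
omits the last column, then it omits the last row, and we adjoin both.
\end{proof}

We recall the basic facts on spherical functions (see \cite[\S\S3--4]{Ca}).
Order the basis of $\qq_p^{2r}$ as $e_1,\dots,e_r,f_r,\dots,f_1$; this does not
affect $H$. Let $U$ be the group of unipotent upper triangular matrices in $G$,
with $U\cap K$ of volume $1$. For $\lambda\in\zz^r$ and
$\alpha\in(\cc^\times)^r$, put $\alpha^\lambda=\prod_j\alpha_j^{\lambda_j}$ and
\[
p^\lambda=\diag(p^{\lambda_1},\dots,p^{\lambda_r},p^{-\lambda_r},\dots,p^{-\lambda_1}),
\qquad\beta=(p^r,p^{r-1},\dots,p).
\]
The zonal spherical function with Satake parameter $\alpha$ is
\[
\Psi_\alpha(g)=\int_K\phi_\alpha(\kappa g)\,d\kappa,\qquad\text{where}\quad
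\phi_\alpha(up^\lambda\kappa)=\beta^{-\lambda}\alpha^\lambda\quad(u\in U,\ \kappa\in K).
\]
Visibly $\Psi_\beta=1$ and $|\Psi_\alpha|\leq\Psi_{|\alpha|}$, where
$|\alpha|=(|\alpha_j|)_j$. We have the functional equation
\begin{equation}\label{eq:fe}
\int_K\Psi_\alpha(x\kappa y)\,d\kappa=\Psi_\alpha(x)\Psi_\alpha(y).
\end{equation}
For a compactly supported bi-$K$-invariant function $\phi$, the Iwasawa
decomposition gives
\begin{equation}\label{eq:satake}
\int_G\phi(g)\Psi_\alpha(g)\,dg=\sum_{\lambda\in\zz^r}\mathcal S\phi(\lambda)\alpha^\lambda,
\qquad\mathcal S\phi(\lambda)=\beta^\lambda\int_U\phi(up^\lambda)\,du.
\end{equation}
The Satake transform $\mathcal S\phi$ has finite support and is invariant under
permutations and sign changes of the $\lambda_j$.

\begin{prop}\label{prop:zeta}
If $p^{\mathrm{Re}\,s-r}>|\alpha_j|^{\pm1}$ for all $j$ and both signs, then
\[
\cZ(s,\alpha)=\int_GH(g)^{-s}\Psi_\alpha(g)\,dg
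\]
converges absolutely and equals $R(s,\alpha)$.
\end{prop}

\begin{proof}
At first we treat $T=p^{-s}$ as an indeterminate. Then
$\phi=H^{-s}=\sum_{a\geq0}T^a1_{\{H=p^a\}}$ and $\cZ(s,\alpha)$ are formal power
series, and \eqref{eq:satake} applies to each coefficient. Put $z=p^rT$. For
$\lambda_1\geq0$, Lemma \ref{lem:minor} with
$b=up^{(0,\lambda_2,\dots,\lambda_r)}$ shows that
\[
\mathcal S\phi(\lambda)=z^{\lambda_1}\mathcal S\phi(0,\lambda_2,\dots,\lambda_r).
\]
By the symmetry of $\mathcal S\phi$, it follows that
$\mathcal S\phi(\lambda)=z^{|\lambda_1|+\dots+|\lambda_r|}\mathcal S\phi(0)$ for
all $\lambda$. Summing geometric series, we obtain
\[
\cZ(s,\alpha)=\mathcal S\phi(0)\prod_{j=1}^r\frac{1-z^2}{(1-\alpha_jz)(1-\alpha_j^{-1}z)}.
\]
So the power series $\cZ(s,\alpha)/R(s,\alpha)$ does not depend on $\alpha$.

To compute it, take $\alpha=\beta$. As
$L(s-r,\beta)=\prod_{j=0}^{2r}\zeta_p(s-j)$, we have $R(N+1,\beta)=c_N^{-1}$.
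By Proposition \ref{prop:conv}, the series $\cZ(s,\beta)=\int_GH(g)^{-s}dg$
converges at $T=p^{-N-1}$ to the same value, for every $N\geq2r$. These points
accumulate at $T=0$, so $\cZ(s,\beta)=R(s,\beta)$ by the identity theorem.
Hence $\cZ(s,\alpha)=R(s,\alpha)$ in $\cc[[T]]$ for every $\alpha$.

Finally, $\cZ(s,|\alpha|)$ has nonnegative coefficients, and it is the Taylor
series of a rational function whose poles lie among $z=1$ and
$z=|\alpha_j|^{\pm1}$. It therefore converges in the stated range. Since
$|\Psi_\alpha|\leq\Psi_{|\alpha|}$, the integral converges absolutely there and
is the sum of its series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $v=p$]
Let $N=2n+2r$, so that $s_++s_-=N+1$, and let $\alpha$ be the Satake parameter
of $\pi_p$, so that $\overline{\Psi_p}=\Psi_p=\Psi_\alpha$. By \eqref{eq:ikeda}
and Proposition \ref{prop:conv},
\begin{align*}
\Delta_{r,p}I(\Phi_p,\Psi_p)
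&=c_N\int_G\int_GH(xg)^{-s_+}H(x)^{-s_-}\Psi_\alpha(g)\,dx\,dg\\
&=c_N\int_G\int_GH(y)^{-s_+}H(x)^{-s_-}\Psi_\alpha(xy)\,dx\,dy\\
&=c_N\,\cZ(s_+,\alpha)\,\cZ(s_-,\alpha).
\end{align*}
For the second equality, replace $x$ by $x^{-1}$ and put $g=xy$. For the third,
replace $y$ by $\kappa y$, average over $\kappa\in K$, and use \eqref{eq:fe}.

The same computation with $\mathrm{Re}\,s_\pm$ and $|\alpha|$ in place of
$s_\pm$ and $\alpha$ has positive integrands. Its result is finite by
Proposition \ref{prop:zeta}, because
$p^{\mathrm{Re}\,s_\pm-r}=p^{n+1/2}>|\alpha_j|^{\pm1}$. So all the integrals
converge absolutely. Proposition \ref{prop:zeta} and \eqref{eq:Lp} now give
\[
I(\Phi_p,\Psi_p)=\Delta_{r,p}^{-1}\,c_N\,R(s_+,\alpha)R(s_-,\alpha)=\cL_p.\qedhere
\]
\end{proof}

\end{document}
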